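\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular divisors of orbit closures]{Singularities in codimension one of the orbit closures of permanents and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

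Let $E$ be the space of complex $m\times m$ matrices, and let $G=\GL(E)$ act on $Q=S^m(E^*)$. For $n<m$, let $S_1\subset E$ be the lower right $n\times n$ corner, $\perm\in S^n(S_1^*)$ its permanent, and $\fp=x_{1,1}^{m-n}\perm\in Q$ the padded permanent. We study the cones
\[
\cx=\overline{G\cdot\det},\qquad \cy=\overline{G\cdot\fp},\qquad
\cz=\overline{\GL(S_1)\cdot\perm}.
\]
Mulmuley and Sohoni [MS] conjectured that the least $m$ with $\fp\in\cx$ is not bounded by a polynomial in $n$. They proposed to prove this by comparing the $G$-modules $\bc[\cx]$ and $\bc[\cy]$.

The functions on an orbit are described by Frobenius reciprocity. Deciding which of them extend to its closure is easier if the closure is normal, or at least regular in codimension one. B\"urgisser, Landsberg, Manivel and Weyman [BL] expected both conditions to fail here. Kumar [Ku] proved that $\cx$ (for $m\geq3$), $\cz$ (for $n\geq 3$) and $\cy$ (for $n\geq3$, $m\geq 2n$) are not normal, and B\"urgisser and Ikenmeyer [BI] did the same for many other forms. These proofs produce a homogeneous function on the normalization which does not descend. This shows that the vertex of the cone is not a normal point, but says nothing about codimension one. Various components of the boundary of $\cx$ are constructed in [LMR], [HL] and [Sh]. We know of no earlier example of one along which $\cx$ is singular.

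Say that a variety \emph{has $N$ branches along} a prime divisor if a general point of the divisor has $N$ preimages in the normalization. The multiplicity along the divisor is then at least $N$. We prove the following.
\begin{itemize}
\item For every $m\geq26$, the variety $\cx$ has at least $2^{3\lfloor m/26\rfloor-1}$ branches along some divisor (Theorem~\ref{det}).
\item For every $n\geq4$ and every $m>n$, each of $\cz$ and $\cy$ has at least four branches along some divisor (Theorems~\ref{per} and~\ref{pad}).
\item For $m=3$, the variety $\cx$ is regular in codimension one (Proposition~\ref{three}).
\end{itemize}
The first two statements confirm the expectation of [BL]. In these ranges the nonnormal locus has the largest possible dimension, and the normalization is not even bijective. The third shows that the first cannot be extended to the whole range of Kumar's theorem. We do not decide the cases $4\leq m\leq25$ for $\cx$ or the case $n=3$ for $\cy$ and $\cz$, and we do not claim that $26$ is optimal.

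To prove the first two statements, we construct boundary forms
\[
\sum_j z_jg_j(x)+q(x,y),
\]
where $q$ is quadratic in $y$ and is preserved by several independent sign changes of the $y$-variables. Section~2 shows that these sign changes must permute the branches. The main work is to show that the forms fill a divisor. For the determinant we use a singular matrix built from a cyclic word (Sections~3 and~4). For the permanent with $n\geq5$ we use lines on the $3\times3$ permanent, while $n=4$ needs its own construction (Sections~6 and~7).

We recognize boundary components from the dimension of the isotropy, as in [LMR] and [HL]. The $y$-directions are rank-neutral in the sense of Draisma [D]. Adding rows and columns to a boundary form is used systematically in [Sh]. For binary forms, multiplicities of orbit closures along their boundary were computed by Aluffi and Faber [AF].

\section{A criterion for several branches}

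\begin{proposition}\label{crit}
Let $X$ be the closure of the orbit of a vector $f$ in a representation of a connected algebraic group $H$. Let $D\subset X$ be closed, irreducible and of codimension at most one, and let $s\geq1$. Assume that, for all $h$ in a dense subset of $D$, the isotropy $H_h$ contains a group $\Sigma\simeq(\bz/2)^s$ of which no nontrivial element is conjugate into $H_f$. Then $D$ is a divisor, and $X$ has at least $2^{s-1}$ branches along $D$.
\end{proposition}

\begin{proof}
Such an $h$ is not in the orbit, so $D$ is a divisor in the boundary. Let $\tilde X$ be the normalization and $\partial\subset\tilde X$ the reduced complement of the open orbit. Take $h$ general and $p\in\tilde X$ over $h$. Then $\tilde X$ is smooth at $p$, and $\partial$ is a smooth divisor there.

Suppose that $\sigma\in\Sigma$ fixes $p$ and acts trivially on the line $T_p\tilde X/T_p\partial$. Its fixed locus is smooth at $p$, with tangent space $(T_p\tilde X)^\sigma\not\subset T_p\partial$. Hence $\sigma$ fixes a point of the open orbit, and so $\sigma=1$. Thus the isotropy of $p$ in $\Sigma$ embeds in $\{\pm1\}$, and $\Sigma\cdot p$ has at least $2^{s-1}$ points.
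\end{proof}

For $m\geq3$, the isotropy of the $m\times m$ determinant has dimension $2m^2-2$, and that of the $m\times m$ permanent has dimension $2m-2$. Both consist of maps $X\mapsto PXP'$ and $X\mapsto PX^tP'$ (see [Fr] and [MM]).

\begin{lemma}\label{inv}
For $m\geq3$, the $(-1)$-eigenspace of such a map of order two has dimension at least $m$.
\end{lemma}

\begin{proof}
In the first case we may assume $P^2=P'^2=I$. The dimension is then $i(m-j)+j(m-i)$ for some $0\leq i,j\leq m$, which is zero or at least $m$. In the second case $PP'^t=\lambda I$ and $P^tP'=\lambda^{-1}I$, and taking traces gives $\lambda=\pm1$. The map has trace $\tr(PP'^t)=\pm m$, so the dimension is at least $m(m-1)/2$.
\end{proof}

We use the following conventions. If weights are assigned to a system of coordinates, the part of lowest weight of a form is its \emph{initial form}; it lies in the orbit closure. Elements of the Lie algebra of the general linear group are viewed as derivations $\delta$ which send variables to linear forms. A derivation has weight $i$ if it raises weights by $i$. For two groups of variables $U,V$, the part ``$U\to V$'' of $\delta$ is the part which sends $U$ to linear forms in $V$. A form is \emph{concise} if its partial derivatives are linearly independent.

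\section{A cyclic word}

In this section $m\geq26$ is even. Put $g=\lfloor m/26\rfloor$ and $k=m-4g$. Then $k$ is even and $k\geq22g$. We write $\|\cdot\|$ for the $\ell^1$-norm.

Pair off the elements of $\bz/2k$ by the involution
\[
\iota(u)=u+5,\ \ u-5,\ \ u-11,\ \ u+11\qquad\text{for } u\equiv0,\ 1,\ 2,\ 3 \pmod 4,
\]
respectively. The pairs are called \emph{chords}. The \emph{defect} of $\phi:\bz/2k\to\bz$ is the sum of $|\phi(u)-\phi(\iota u)|$ over the chords.

\begin{lemma}\label{chords}
Assume that $\sum_u|\phi(u+1)-\phi(u)|\leq4$ and that $\phi$ has defect at most $2$. Then, after subtracting a constant, $\|\phi\|\leq4$ and the support of $\phi$ contains at most one chord.
\end{lemma}

\begin{proof}
The function takes at most three values. Assume first that it takes two. It has at most four maximal intervals of constancy, so the longest has length at least $11$. Normalize $\phi$ to vanish there. The support is then $I\cup J$, where $I$ follows that interval and $J$ precedes it (possibly $I=J$). Call an element of the support \emph{bad} if its partner is outside the support. There are at most two bad elements. Elements of class $1$ among the first five of $I$, and of class $2$ among the first eleven, are bad. So are elements of class $0$ among the last five of $J$, and of class $3$ among the last eleven.

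Suppose $|I|\geq4$. Then $I$ contains bad elements of classes $1$ and $2$, and there are no others. Hence $|I|\leq7$ and $|J|\leq2$. Let $u,v$ be the elements of classes $0,3$ among the first four of $I$. Then $v+11\in J$. Since $u+5$ differs from it by $5$ or $9$, we get $u+5\in I$. But then $u+3,u+4\in I$, and their partners $u+14,u+9$ both lie in $J$, which is absurd.

Thus $|I|\leq3$, and the symmetry $u\mapsto1-u$ gives $|J|\leq3$. Neither interval contains a chord. The partners of two elements of $I$ are at distance at least $4$, so at most one chord joins $I$ to $J$. This proves the lemma if the nonzero value is $\pm1$. If it is $\pm2$, then $I=J$ is a single point.

In particular, if a proper interval has defect at most $2$, then it or its complement has length equal to that defect. Now assume that $\phi$ takes three values, say $-1,0,1$. The sets $\phi^{-1}(\pm1)$ are intervals whose defects add up to that of $\phi$. So both are single points.
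\end{proof}

Label the chords by distinct letters, called \emph{basic}, and write at each position the letter of its chord. For each $0\leq j<g$, let $e=e_j$ be the letter at the positions $44j$ and $44j+5$, take two new letters $b=b_j$ and $c=c_j$, and change the word as follows:
\begin{itemize}
\item replace $e$ by $beb$ at the position $44j$, and by $cec$ at $44j+5$;
\item insert $bc$ after the position $44j+20$, and $cb$ after $44j+25$.
\end{itemize}
We call these four subwords \emph{sites}. Any two sites are separated by at least four basic letters. A site of length two and a site of length three are separated by at least fifteen.

The new word has length $2m$ and uses $d=m-2g$ letters. Write it on the edges of a cycle. Call the edges alternately positive and negative, and the vertices alternately \emph{rows} and \emph{columns}. Each basic letter occurs once with each sign, and each $b_j,c_j$ occurs twice with each sign. Hence there are vectors $p_v\in\bz^d$, indexed by the vertices, such that
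\[
p_s-p_r=\eps_i\quad\text{if an edge with letter $i$ joins the row $r$ to the column $s$.}
\]
Here the $\eps_i$ are the unit vectors. Any $p_v-p_{v'}$ is a sum of terms $\pm\eps_i$, one for each edge of an arc joining $v$ and $v'$.

\begin{lemma}\label{arcs}
{\rm(a)} If the basic coordinates of $p_v-p_{v'}$ have norm at most $2$, then $v,v'$ are joined by an arc of length $\|p_v-p_{v'}\|$.

{\rm(b)} Let $r,r'$ be rows and $s,s'$ columns, and assume that $\theta=(p_s-p_r)-(p_{s'}-p_{r'})$ has norm at most $2$. Then $s,r'$ can be joined to $r,s'$, in some order, by two arcs which together contain at most four basic edges. After deleting $\|\theta\|$ edges in all from their ends, we are left with two arcs whose contributions to $\theta$ cancel, and which are
\begin{enumerate}
\item[(i)] both of length zero, or
\item[(ii)] two different edges with the same letter, or
\item[(iii)] the sites $b_jc_j$ and $c_jb_j$ for some $j$.
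\end{enumerate}
\end{lemma}

\begin{proof}
An arc with at most three basic edges meets at most one site and contains no chord. Hence no two of its terms cancel. Together with Lemma~\ref{chords}, this proves (a).

For (b), let $\phi$ be a function on the edges which jumps by $+1$ at $r,s'$ and by $-1$ at $s,r'$. Up to sign, $\theta$ is the sum over the edges of $\phi$ times the sign of the edge times the unit vector of its letter. Lemma~\ref{chords} applies to the restriction of $\phi$ to the basic edges, and we normalize $\phi$ accordingly. Cut the cycle at an edge where $\phi=0$. Join the first upward jump to the first downward jump, and the second to the second. This gives arcs $\alpha,\beta$ with $\phi=\pm1_\alpha\pm1_\beta$ and $|\phi|=1_\alpha+1_\beta$.

These arcs contain at most four basic edges together. Neither contains four, since the defect would then be $4$. So every cancelling pair of terms has one edge in each arc, and there is at most one basic pair. If there is at most one pair altogether, we are in case (i) or (ii). Assume that there are at least two.

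If $\alpha,\beta$ have opposite signs in $\phi$, they are disjoint, and a pair consists of two edges of equal sign. Its letter is therefore not basic. A site of length three provides only one such pair, so we are in case (iii).

If $\alpha,\beta$ have the same sign, a pair consists of two edges of opposite sign. A nonbasic pair then has one edge in a site of length two and the other in a site of length three, and there is only one such pair. So some chord also joins $\alpha$ to $\beta$. Chords have length at most $11$, so at most $14$ basic edges separate the two sites. This is a contradiction.
\end{proof}

Let $\ca=\{p_s-p_r: r\text{ a row},\ s\text{ a column}\}$. For $\nu\in\bz^d$, define a graph $\Gamma_\nu$ on the letters $i$ with $\nu+\eps_i\in\ca$ as follows. Whenever $\nu=p_{r'}-p_r$ for two rows, join the two letters at $r'$. Whenever $\nu=p_{s'}-p_s$ for two columns, join the two letters at $s$.

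\begin{proposition}\label{conn}
{\rm(a)} We have $|\ca|\geq m^2-d-5g$, and each element of $\ca$ comes from at most four pairs $(r,s)$.

{\rm(b)} Every nonempty $\Gamma_\nu$ is connected.
\end{proposition}

\begin{proof}
For (a), apply Lemma~\ref{arcs}(b) with $\theta=0$. Case (ii) lowers the count $m^2$ by $2m-d=d+4g$, and case (iii) lowers it by at most $g$.

For (b), let $p_s-p_r=\nu+\eps_i$ and $p_{s'}-p_{r'}=\nu+\eps_j$ with $i\neq j$, and apply the same lemma. Consider case (i). If both original arcs are edges, then $\nu=0$, and $\Gamma_0$ is clearly connected. Otherwise, either $r=r'$ and $s,s'$ have a common neighbour $r''$, or $s=s'$ and $r,r'$ have a common neighbour $s''$. The letters at this neighbour are $i,j$, and $\nu$ equals $p_{r''}-p_r$ or $p_s-p_{s''}$. So $i,j$ are adjacent in $\Gamma_\nu$.

In cases (ii) and (iii), the deletion moves $\{s,r'\}$ to a set $\{s_0,r_0'\}$ and $\{r,s'\}$ to a set $\{r_0,s_0'\}$. Comparing sums of coordinates, each new set consists of a row and a column, and
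\[
p_{s_0}-p_{r_0}=p_{s_0'}-p_{r_0'}.
\]
In both cases $r_0'$ and $s_0$ lie on edges with a common letter. By parity, both steps of the deletion are made in the same set. By symmetry, we may assume $r=r_0$ and $s'=s_0'$.

If one vertex moves two steps, the displayed equality reduces us to the situation just treated. Otherwise $s$ is adjacent to $r_0'$ and $r'$ to $s_0$. These two edges then carry the letters $i$ and $j$, and $\nu=p_{r_0'}-p_{r_0}=p_{s_0'}-p_{s_0}$. Thus $r_0'$ and $s_0$ give edges of $\Gamma_\nu$ through $i$ and $j$ which have a common vertex.
\end{proof}

\section{A singular divisor in the orbit closure of det}

We keep the notation of Section~3 and regard the letters as variables $x=(x_i)$. Let $A(x)$ be the $m\times m$ matrix whose $(r,s)$ entry is the letter of the edge $rs$, and is zero if there is no such edge. Let $\Pi$ be the product of the letters on the positive edges.

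Since $m$ is even, $A$ has left and right kernel vectors with entries $u_r=\pm x^{p_r}$ and $v_s=\pm x^{-p_s}$, the signs alternating. The cofactor $M_{rs}$ is, up to sign, the product over the unique perfect matching of the cycle with $r,s$ removed. So $A$ has rank $m-1$. Evaluating at one edge, we find, after changing the sign of $u$ if necessary,
\[
M_{rs}=\Pi\,u_rv_s.
\]
Thus the span $L$ of the cofactors has the basis $g_\alpha=\Pi x^{-\alpha}$, $\alpha\in\ca$.

We perturb $A$ on $3g$ disjoint arcs, called \emph{blocks}. For each $j$, these are the sites $beb$ and $cec$, and the arc which begins with the site $bc$ and ends with the site $cb$. In the last one, eliminate the four vertices between the five basic edges, by taking a Schur complement. This replaces those edges by one edge carrying a Laurent monomial $a$ (up to sign) in five different basic letters. The three blocks then have symmetric matrices, with the ends of the arc as first row and first column. Using five new variables for each $j$, replace these matrices by
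\[
\begin{pmatrix}0&b+y_1&y_3\\ b-y_1&0&c+y_2\\ -y_3&c-y_2&a\end{pmatrix},\quad
\begin{pmatrix}0&b+y_4\\ b-y_4&e\end{pmatrix},\quad
\begin{pmatrix}0&c+y_5\\ c-y_5&e\end{pmatrix}.
\]
The perturbation does not involve the eliminated vertices. It defines a matrix $A(x)+B(y)$, where $B$ is linear in $5g$ variables $y$.

Let $K$ be one of these matrices, and let $K'$ be obtained by deleting its first row and column. Eliminating $K'$ replaces the block by one edge carrying $\det K/\det K'$. This equals its value at $y=0$ times $1+q_K+O(y^4)$, where $q_K$ is, respectively,
\begin{equation}\label{qK}
\frac{y_2^2}{c^2}-\frac{y_1^2}{b^2}+\frac{2y_3(by_2+cy_1)}{ab^2},\qquad
-\frac{y_4^2}{b^2},\qquad -\frac{y_5^2}{c^2}.
\end{equation}
The determinant of the remaining cycle is a sum of two products, which cancel at $y=0$. Therefore
\[
\det(A+B)=q(x,y)+O(y^4),\qquad q=\Pi\sum_K\pm q_K.
\]
In particular, the $(d+5g)$-dimensional space of matrices $A(x)+B(y)$ lies in the kernel of the map $E\to L$, $X\mapsto\sum M_{rs}X_{rs}$. By Proposition~\ref{conn}(a), it is the whole kernel. Hence we can complete $x,y$ by coordinates $z_\alpha$ so that, for the weights $0,1,2$ on $x,y,z$, the initial form of $\det$ is
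\[
f=\sum_{\alpha\in\ca}z_\alpha g_\alpha(x)+q(x,y).
\]

\begin{proposition}\label{stab}
The form $f$ is concise, and its isotropy has dimension at most $2m^2-1$.
\end{proposition}

\begin{proof}
The coefficients of the monomials in $x$ in $q$ are, up to scalars, $y_1y_3$, $y_2y_3$, $y_4^2\pm y_1^2$ and $y_5^2\pm y_2^2$, for each $j$. No nonzero linear vector field in $y$ kills all of them. Indeed, the first two force it to multiply $y_1,y_2,y_3$ by $\lambda,\lambda,-\lambda$, and the last two then give $\lambda=0$ and $\delta y_4=\delta y_5=0$. In particular, the $y$-derivatives of $q$ are linearly independent.

The Lie algebra of the isotropy is graded by weight. Let $\delta$ be a homogeneous element of it.

\emph{Positive weight.} We claim that $\dim\partial_\xi L>d$ for each nonzero direction $\xi\in\bc^d$. The directions for which this fails form a closed set stable under the diagonal torus, so it suffices to treat coordinate directions. A given edge occurs in the matchings of $m(m-1)/2$ cofactors. Hence each letter divides at least $m(m-1)/8>d$ of the $g_\alpha$, which proves the claim.

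In weight $1$, write $\delta x=\sum y_i\xi_i$. The coefficients of $y_iz_\alpha$ in $\delta f$ show that $\partial_{\xi_i}L$ lies in the span of the $\partial^2q/\partial y_i\partial y_l$, which has dimension at most $3$. In weight $2$, write $\delta x=\sum z_\alpha\xi_\alpha$. Then $\partial_{\xi_\alpha}L$ lies in the span of the $d$ derivatives of $g_\alpha$. In both cases $\delta x=0$, and then $\delta=0$. It follows that $f$ is concise.

\emph{Weight $0$.} Here the action on $x$ preserves $L$, and it determines $\delta$. We claim that it is diagonal. As $L$ is spanned by monomials, it is enough to exclude $x_i\partial/\partial x_l$ for $i\neq l$. Apply this derivation to the monomials $\Pi/x_h$, $h\ne l$. If it preserved $L$, then $\Gamma_{\eps_l-\eps_i}$ would have at least $d-1\geq23$ vertices. By Lemma~\ref{arcs}(a), the edges of this graph correspond to vertices of the cycle with letters $i,l$, so there are at most eight of them. This contradicts Proposition~\ref{conn}(b). So weight $0$ contributes at most $d$.

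\emph{Weight $-1$.} Now $\delta$ is determined by the linear forms $\tau_i(x)=\delta y_i$. By \eqref{qK}, the space $\Pi^{-1}L$ must contain, for each $j$,
\begin{equation}\label{tau}
\frac{\tau_4}{b^2},\qquad \frac{\tau_5}{c^2},\qquad
\frac{c\tau_3}{ab^2}-\frac{\tau_1}{b^2},\qquad
\frac{\tau_3}{ab}+\frac{\tau_2}{c^2},\qquad \frac{b\tau_2+c\tau_1}{ab^2}.
\end{equation}
This space is spanned by monomials, and terms with $a$ cannot cancel terms without $a$. By Lemma~\ref{arcs}(a), $2\eps_b-\eps_i\in\ca$ forces $i\in\{b,e\}$, and similarly for $c$. So $\tau_1,\tau_4\in\langle b,e\rangle$ and $\tau_2,\tau_5\in\langle c,e\rangle$.

Let $\mu\in\ca$ be the exponent of $ab/c$. It comes from two vertices separated by the five basic edges of the long block. By Lemma~\ref{arcs}(b), any $\alpha\in\ca$ with $\|\alpha-\mu\|\leq2$ comes from an arc whose ends are within four basic edges of these two vertices. Such an arc meets no site of length three. Thus $\alpha_e=0$, and $\alpha_b=2$ implies $\alpha_c=-2$. The third expression in \eqref{tau} now gives $\tau_3\in\langle b,c\rangle$, and the fifth gives $\tau_1\in\langle b\rangle$ and $\tau_2\in\langle c\rangle$. So weight $-1$ contributes at most $8g$.

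\emph{Weight $-2$.} This part is the space of linear syzygies among the $g_\alpha$. A pair $(P,P')$ of constant matrices gives the syzygy
\[
\sum_{r,s}(PA+AP')_{rs}\,M_{rs}=0.
\]
The matrix units give the syzygies $x_ig_{\nu+\eps_i}-x_lg_{\nu+\eps_l}$ attached to the edges $il$ of the graphs $\Gamma_\nu$. By Proposition~\ref{conn}(b), these span all the linear syzygies.

We bound the kernel of this surjection from below. The diagonal pairs map to the $(d-1)$-dimensional space with $\nu=0$, so they contribute $2m-d+1$. Next, the second row and the second column of each block have no entries outside the block. Add that row to another row of the block, and subtract that column from the corresponding column. This changes the block by a skew-symmetric matrix, that is, by some $B(\tau(x))$, and so gives the zero syzygy. We obtain $4g$ independent off-diagonal pairs in this way. So weight $-2$ contributes at most $2m^2-(2m-d+1)-4g$.

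The total is at most $2m^2-2m+2d+4g-1=2m^2-1$.
\end{proof}

To reach odd sizes, border the matrix by a column $U$, a row $V$ and a corner entry $w$, of weights $1,1,0$. The initial form of the determinant of size $m+1$ is
\[
f^+=wf-\Pi\,(u\cdot U)(v\cdot V).
\]

\begin{lemma}\label{odd}
The isotropy of $f^+$ has dimension at most $2(m+1)^2-1$.
\end{lemma}

\begin{proof}
Write $X=(x,y,z)$, and split $\delta f^+=0$ by degrees in $X,U,V,w$. The parts $X\to w$ and $w\to X$ kill $wf$, so they vanish. The parts $U\to V$ and $V\to U$ vanish because the $u_r$, and also the $v_s$, are linearly independent.

The part $X\to U$ is determined by the part $V\to w$, since $f$ is concise. This gives at most $m$ parameters. The parts $w\to U$ and $V\to X$ satisfy $f\,\delta w=\Pi(u\cdot U)(v\cdot\delta V)$. The terms of degree $m-2$ in $x$ give $\delta w=0$. So $\delta V$ is a linear syzygy of the monomials $v_s$. By Lemma~\ref{arcs}(a), these syzygies are spanned by the $m$ rows of $A$. Exchanging $U$ and $V$, we get at most $2m$ further parameters.

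Finally, let $\delta$ preserve each of the four groups. Then $\delta f\in\bc f$, which leaves at most $2m^2$ parameters on $X,w$. If $\delta$ vanishes on $X,w$, then $u(x)$ is, for general $x$, an eigenvector of the transposed matrix of $\delta$ on $U$. So $\delta$ is a scalar on $U$, and the opposite scalar on $V$. The total is at most $2m^2+4m+1$.
\end{proof}

\begin{theorem}\label{det}
For any $m\geq26$, the variety $\cx=\overline{G\cdot\det}$ has at least $2^{3\lfloor m/26\rfloor-1}$ branches along a divisor in its boundary. In particular, it is singular in codimension one.
\end{theorem}

\begin{proof}
For even $m$ use $f$. For odd $m$ use the form $f^+$ constructed from $m-1$, which has the same $g$. By Proposition~\ref{stab} and Lemma~\ref{odd}, its orbit has codimension at most one in $\cx$. The form is unchanged if we change the signs of all the $y$-variables of any one block. This gives a group $(\bz/2)^{3g}$, whose elements have $(-1)$-eigenspaces of dimension at most $5g<m$. Now apply Lemma~\ref{inv} and Proposition~\ref{crit}.
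\end{proof}

\section{The determinant of size three}

Let $m=3$. Write a matrix as $X+sI$ with $\tr X=0$, or as $A+S$ with $A$ skew-symmetric and $S$ symmetric. Put
\[
P_1=\det X,\qquad P_2=\tr(\adj(A)S)=p^tSp,
\]
where $p$ is the vector of the three entries of $A$, with suitable signs. We use the following result of H\"uttenhain and Lairez [HL, Theorem~1 and its proof]. The boundary of $\cx$ consists of the two divisors $\overline{G\cdot P_i}$. Moreover, there is a normal projective variety (the GIT quotient of their blow-up) which maps onto $\bp(\cx)$, and in which the preimage of the boundary has at most two components.

\begin{proposition}\label{three}
For $m=3$, the variety $\cx$ is regular in codimension one.
\end{proposition}

\begin{proof}
By the quoted result, the normalization has just one divisor over $\overline{G\cdot P_i}$. So the isotropy of $P_i$ is transitive on the fibre over $P_i$. Consider the curves
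\[
\gamma_1(t)=\det(X+tsI),\qquad \gamma_2(t)=P_2+t\det S.
\]
For $t\neq0$ they lie in $G\cdot\det$, since $\det(A+tS)=t\gamma_2(t^2)$. Each therefore determines a point of the fibre over $\gamma_i(0)=P_i$.

The isotropy of $P_2$ preserves its singular locus $p=0$. It is an extension of $\GL_3$ by a vector group, hence connected. The isotropy of $P_1$ acts on $E/\bc I\simeq\mathfrak{sl}_3$ with connected kernel. There it preserves the singular locus of $P_1$, which is the cone over the flag variety. The automorphism group of the flag variety is $\PGL_3\rtimes\bz/2$. So this isotropy is generated by its identity component, the transposition and the cube roots of unity, and the last two fix $\gamma_1$. In both cases, the fibre is a single point.

Let $T$ be an affine subspace through $P_i$ complementary to the tangent space of its orbit. The map $G\times(T\cap\cx)\to\cx$ is smooth at $(1,P_i)$. So $T\cap\cx$ is a reduced curve with one branch at $P_i$.

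Moreover, $\gamma_i'(0)$ is not tangent to the orbit. For $i=2$, all tangent vectors vanish on $p=0$, whereas $\det S$ does not. For $i=1$, tangency would make the conjugation invariant $\tr\adj X$ a directional derivative of $P_1$ on $\mathfrak{sl}_3$, which is impossible. Lifting $\gamma_i$, we obtain an arc in $T\cap\cx$ with nonzero velocity. A unibranch curve carrying such an arc is smooth. Hence $\cx$ is smooth at $P_1$ and $P_2$.
\end{proof}

\section{Lines on the permanent of size three}

By a \emph{line} we mean an injective linear map $A$ from $\bc^2$ to the $3\times3$ matrices, such that $\perm A(x)=0$ and the entries of the matrix $M(x)$ of complementary $2\times2$ permanents span all binary quadrics. The lines form a smooth variety $\mathcal F$ of dimension $14$.

For a line, the space $W_1=\{B:\sum M_{ij}(x)B_{ij}=0\}$ has dimension $6$ and contains the image of $A$. Choose coordinates $(x,y,z)\in\bc^2\times\bc^4\times\bc^3$ such that this image is $\{y=z=0\}$ and $W_1=\{z=0\}$. For the weights $0,1,2$, the initial form of the permanent is
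\begin{equation}\label{h}
h=\sum_{j=1}^3z_jg_j(x)+q_x(y).
\end{equation}
Here the $g_j$ are a basis of the binary quadrics, and $q_x$ is a pencil of quadratic forms. Its discriminant $\Delta(x)$ is a binary quartic, well defined up to a scalar.

\begin{proposition}\label{lines}
There is a line with the following properties.
\begin{enumerate}
\item[(a)] Each of $\Delta$ and $\det M$ is nonzero and has distinct roots.
\item[(b)] The differential of $([\Delta],[\det M]):\mathcal F\dashrightarrow\bp^4\times\bp^6$ has rank at least $9$.
\item[(c)] If $PM+MP'=0$ for constant matrices $P,P'$, then $P=-P'$ is a scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
The permanent vanishes on the four-dimensional space $W$ of matrices
\[
\xi=\begin{pmatrix}a+b&a-c&a\\ b-d&-c-d&d\\ b&c&0\end{pmatrix}.
\]
We start with a general line $\ell\subset W$, so that $a,b,c,d$ are general linear forms in $x$. On $W$ we have
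\[
M=\begin{pmatrix}cd&bd&-d(b+c)\\ ac&ab&a(b+c)\\ -c(a+d)&b(a+d)&\kappa\end{pmatrix},
\qquad \det M=-4abcd(a+d)(b+c),
\]
where $\kappa=ab+cd-ac-bd-2(ad+bc)$.

We first prove (c) for $\ell$. The matrix $P'$ preserves each $\ker M(x)$. At the three roots of $bc(a+d)$, this kernel is spanned by $(b,-c,0)^t$. So $P'$ is a scalar on $\bc^2\times0$, and we may assume that this scalar is zero. The first two columns of $M(x)$ span $\bc^3$ as $x$ varies. Hence $P=0$, and then $P'=0$.

Next we compute $\Delta$. A complement of $W$ consists of the block diagonal matrices $\zeta=\operatorname{diag}(N,w)$, with $N=(n_{ij})$ of size two. We have
\[
\perm(\xi+\zeta)=K_\zeta(\xi)+C_\xi(\zeta)+w\perm N,
\]
where
\begin{align*}
K_\zeta&=n_{11}cd+n_{12}bd+n_{21}ac+n_{22}ab+w\kappa,\\
C_\xi&=w\bigl((a+b)n_{22}-(c+d)n_{11}+(a-c)n_{21}+(b-d)n_{12}\bigr).
\end{align*}
The map $\zeta\mapsto K_\zeta$ is an isomorphism onto $\mathcal L=\langle ab,ac,bd,cd,ad+bc\rangle$. Let $\mathcal K\subset\mathcal L$ be the two-dimensional space of quadrics vanishing on $\ell$. Then $W_1=W\oplus\mathcal K$. Writing $\eta$ for the coordinates on a complement of $\ell$ in $W$, we get
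\[
q_x(\eta,\zeta)=dK_\zeta(x)(\eta)+C_x(\zeta).
\]
So $\Delta$ is, up to a scalar, the square of a quadric, which vanishes exactly where some nonzero member of $\mathcal K$ is singular.

Apply $a\partial_a+d\partial_d-b\partial_b-c\partial_c$ to such a member. We find that either $w=0$, or $ad=bc$ at the singular point. The member with $w=0$ is a nondegenerate bilinear form in $(a,d)$ and $(b,c)$, so the first case does not occur. Conversely, let $(1,\lambda,\mu,\lambda\mu)$ be one of the two points of $\ell$ with $ad=bc$. For a suitable $\theta$, the quadric
\[
\theta(a-c/\mu)(d-\mu b)+(1-\theta)(a-b/\lambda)(d-\lambda c)
\]
lies in $\mathcal K$, and it is singular at this point. It corresponds to
\[
w=-\tfrac12,\qquad
N=\begin{pmatrix}\frac12-\theta/\mu&-\frac12-(1-\theta)/\lambda\\[2pt]
-\frac12-(1-\theta)\lambda&\frac12-\theta\mu\end{pmatrix}.
\]
Hence $C_x(\zeta)=-\frac12(1+\lambda)(1-\mu)(2\theta-1)$, which is nonzero for general $\ell$. We conclude that $\Delta$ is proportional to $(ad-bc)^2$, and that at each root $x^{(i)}$, $i=1,2$, the kernel of $q_x$ is spanned by a single vector $(\eta^{(i)},0)$.

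We now move $\ell$ out of $W$. Let $\Phi_2(x,\eta)$ be any form which is linear in $x$ and quadratic in $\eta$. The four coordinate points of $W$ have distinct projections from $\ell$. So there is a cubic $\Phi_3(\eta)$ such that $\Phi=\Phi_2+\Phi_3$ vanishes at all four. The cubics in the ideal generated by $\mathcal L$ are exactly those which vanish at these points. Thus $\Phi(\xi)=K_{\zeta(\xi)}(\xi)$ for some linear map $\zeta$.

Modulo $\eps^2$, the permanent restricts to $\eps\Phi$ on the space $\{\xi+\eps\zeta(\xi)\}$. Hence $\zeta|_\ell$ is a tangent vector to $\mathcal F$, this space lies in the deformed $W_1$, and the deformed pencil restricts on it to $\eps\Phi_2$. Since $q_{x^{(i)}}$ has corank one, the derivative $\dot\Delta(x^{(i)})$ is a fixed nonzero multiple of $\Phi_2(x^{(i)},\eta^{(i)})$. So the two functionals $\dot\Delta(x^{(i)})$ on $T_\ell\mathcal F$ are independent. In particular, $\Delta$ has distinct roots for a general line near $\ell$.

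Both functionals vanish on the $8$-dimensional space of deformations inside $W$. Suppose that such a deformation fixes $[\det M]$ and $[\Delta]$ to first order. Then it rescales each of $a,b,c,d,a+d,b+c$, and also $ad-bc$. So it is a homothety. The rank in (b) is therefore at least $7+2$ at $\ell$. Conditions (b), (c) and the condition on $\det M$ are open, so a general line near $\ell$ has all three properties.
\end{proof}

\section{A singular divisor in the orbit closure of perm}

Recall that $\dim\cz=n^4-2n+2$. Assume first that $n\geq5$, and put $r=n-3\geq2$. Split an $n\times n$ matrix into blocks as $\left(\begin{smallmatrix}X&U\\V&Z\end{smallmatrix}\right)$, with $X$ of size three. Denote by $U_l\in\bc^3$ the columns of $U$, by $V_k\in\bc^3$ the transposed rows of $V$, and by $Z^{kl}$ the permanent of $Z$ with row $k$ and column $l$ deleted.

Given a line, use the coordinates and weights of \eqref{h} on $X$, and give $U,V,Z$ the weights $1,1,0$. The initial form of the permanent is
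\[
F=h\perm Z+\sum_{k,l}Z^{kl}\,U_l^tM(x)V_k.
\]
Take a line as in Proposition~\ref{lines}. Choose a smooth irreducible $6$-dimensional subvariety $\mathcal S\subset\mathcal F$ through it, whose tangent space maps injectively to the tangent space of $\bp^4\times\bp^6$ modulo that of the $\PGL_2$-orbit. After shrinking $\mathcal S$, the coordinates can be chosen regularly over it, and each $\Delta$ has distinct roots.

\begin{proposition}\label{five}
The orbits of the forms $F$ attached to the lines in $\mathcal S$ sweep out a set of dimension at least $n^4-2n+1$.
\end{proposition}

\begin{proof}
It suffices to show that the pairs $(\delta,\dot s)$, with $\dot s$ tangent to $\mathcal S$ and $\delta F+\dot F=0$, form a space of dimension at most $2n+5$. Split this equation by degrees in $X,U,V,Z$. We show first that $\delta$ preserves each of these groups. Cases which differ by transposition are omitted.

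The parts $X\to Z$ and $Z\to X$ kill $h\perm Z$. They vanish because $h$ and $\perm Z$ are concise. The part $U\to V$ satisfies $(\delta U_l)^tMV_k=0$ for all $k,l$. Take the terms bilinear in $V_k,V_{k'}$ for $k\neq k'$. Since $\det M\neq0$, we get $\delta U_l=0$.

The parts $Z\to U$ and $V\to X$ satisfy
\[
h\,\delta\perm Z+\sum Z^{kl}U_l^tM\delta V_k=0.
\]
The terms of degree one in $x$ give $\delta Z=0$, and then $\delta V=0$.

The parts $X\to U$ and $V\to Z$ satisfy
\[
\delta h\,\perm Z+\sum Z^{kl}U_l^tM\delta V_k=0.
\]
Let $\gamma$ be a column of $\delta V$. Since $\det M\neq0$, replacing any column of $Z$ by $\gamma$ multiplies $\perm Z$ by a constant. Let $\gamma_l$ be the part of $\gamma$ which depends on column $l$ of $Z$. Replacing column $l$ shows that $\gamma_l$ is a constant multiple of that column. Replacing another column shows that the constant is zero. So $\delta V=0$, and then $\delta X=0$.

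Now decompose $\delta$ under the torus which scales the last $r$ rows and columns. Its components with nontrivial character kill both summands of $F$. A nonzero multiple of a single $Z_{k'l'}\partial/\partial Z_{kl}$ does not do so. Up to transposition, the other components have the form
\[
\delta Z_{kl}=\alpha_kZ_{kl'}\ \ (1\leq k\leq r),\qquad \delta U_l=PU_{l'},
\]
for fixed $l\neq l'$. The first summand gives $\alpha_k+\alpha_{k'}=0$ for $k\neq k'$. The second gives $(\delta Z^{kl'})I+Z^{kl}P=0$. For $r\geq3$ we get $\alpha=0$ and $P=0$. For $r=2$ we get $P=-\alpha_1I=-\alpha_2I$, with the same conclusion.

So $\delta$ is diagonal on $Z$ and rescales $\perm Z$. It therefore acts on $Z$ by scaling rows and columns, which gives $2r-1$ parameters. All such scalings extend to the isotropy of $F$, on compensating by a scalar on $X$ and $U$. We may thus assume $\delta Z=0$, $\delta U_l=P_lU_l$ and $\delta V_k=P_k'V_k$. The equation becomes
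\begin{equation}\label{last}
\delta h+\dot h=0,\qquad \delta M+\dot M+P_l^tM+MP_k'=0\quad\text{for all }k,l.
\end{equation}
The entries of $M$ span the quadrics in $x$, so the second equation shows that $\delta x$ depends only on $x$. It also gives $\delta\det M+(\det M)^{\textstyle\cdot}\in\bc\det M$. The terms of type $xy^2$ in the first equation give $\delta\Delta+\dot\Delta\in\bc\Delta$. By the choice of $\mathcal S$, we get $\dot s=0$. Since $\det M$ has six distinct roots, $\delta$ is a scalar on $x$.

Now $\delta h=0$. The part $y\to z$ vanishes. As $\Delta$ has distinct roots, the pencil is diagonalizable and its orthogonal group is finite. So the scalar on $x$ determines the parts $y\to y$ and $z\to z$. The part $y\to x$ has $8$ parameters and determines $z\to y$. The part $z\to x$ is a linear syzygy of the binary quadrics and has $2$ parameters. Finally, by Proposition~\ref{lines}(c), equation \eqref{last} determines all the $P_l,P_k'$ up to one parameter. The total is at most $(2r-1)+1+8+2+1=2n+5$.
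\end{proof}

We turn to $n=4$. Let the first three rows be $(r_k,U_k)$ and the last one $(V,w)$, with $r_k,V\in\bc^3$. Write $r_k=s_i+s_j$ for $\{i,j,k\}=\{1,2,3\}$, and $U_k=u_k+u_0/3$ with $u_1+u_2+u_3=0$. Let $T$ be the $3\times3$ permanent, viewed as a symmetric trilinear form in the rows. Then
\[
\perm=wT(r_1,r_2,r_3)+\sum_kU_kT(s_k,s_k,V)+u_0\sum_{i<j}T(s_i,s_j,V).
\]
In Fourier coordinates $s=(a,b,c)$ on $\bc^3$, we have $T(s,s,s)=a^3+b^3+c^3-3abc$ up to a scalar, which we drop. For parameters $t=(t_1,t_2,t_3)$, put, in these coordinates,
\[
V=(v,v',v''),\qquad s_k=\xi_k(t_k,1,t_k^2)+y_k(1,0,2t_k)-\eta_k(0,0,1).
\]
Give weight $0$ to $\xi$, $u=(u_1,u_2,u_3)$ and $v$, weight $1$ to $y$, and weight $2$ to $\eta,u_0,v',v'',w$. The initial form is
\[
F_t=v\sum_ku_k(\xi_k\eta_k+y_k^2)+u_0vR(\xi)+\sum_k(1-t_k^3)(v'-t_kv'')u_k\xi_k^2+wC(\xi).
\]
Here $R=-\frac12\sum_{i<j}(t_i-t_j)^2\xi_i\xi_j$. The cubic $C$ contains no $\xi_i^3$, and its coefficient of $\xi_i^2\xi_j$ is $(1-t_i^3)(1-t_it_j^2)$.

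\begin{proposition}\label{four}
The orbits of the forms $F_t$ sweep out a set of dimension at least $249$.
\end{proposition}

\begin{proof}
We work at $t=(\omega,\omega^4,\omega^7)$, where $\omega$ is a primitive ninth root of unity. There $R$ is nondegenerate and $t_k^3\neq1$. The coefficients of $\xi_1^2\xi_2$, $\xi_2^2\xi_3$, $\xi_3^2\xi_1$ in $C$ vanish, with independent differentials, and the coefficients of the other three $\xi_i^2\xi_j$ do not vanish. We must show that the solutions $(\delta,\dot t)$ of $\delta F_t+\dot F_t=0$ form a space of dimension at most $256+3-249=10$.

The coefficients of the seven variables of weight $2$ form a basis of
\[
L=\langle vu_k\xi_k:1\leq k\leq3\rangle\oplus\langle vR\rangle\oplus\Lambda\oplus\langle C\rangle.
\]
Here $\Lambda$ is a plane in the span of the $u_k\xi_k^2$, and each nonzero element of $\Lambda$ involves at least two of them. We split the equation by weight.

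\emph{Weight $2$.} The terms of $\delta F_t$ of type $uv$ in the variables of weight $0$ give $\eta_1\delta\xi_1=\eta_2\delta\xi_2=\eta_3\delta\xi_3$, so $\delta\xi=0$. The terms of types $\xi v$ and $\xi u$ then give $\delta u=0$ and $\delta v=0$.

\emph{Weight $1$.} The terms cubic in $y$ give $\delta u=0$ and $\delta v=0$. The coefficient of $u_0$ gives $\delta R=0$, so $\delta\xi=0$. Then $\delta y=0$.

\emph{Weight $0$.} Each of the six parts of $\delta$ between different groups among $\xi,u,v$ sends every $vu_k\xi_k$ into $L$. For four of them, $L$ has no elements of the resulting degree. For $u\to\xi$, we note that $R$ is irreducible. For $v\to\xi$, we use the stated property of $\Lambda$. So all six vanish.

Thus $\delta$ preserves $\langle u_k\xi_k\rangle$. The only tensors of rank one in this space are the multiples of the three generators. Hence $\delta$ is diagonal on $\xi$ and a scalar on $u$. Now $\delta C+\dot C\in\bc C$ gives $\dot t=0$, and $\delta R\in\bc R$ shows that $\delta$ is a scalar on $\xi$. The three scalars on $\xi,u,v$ determine $\delta$, because the pencil $\sum u_ky_k^2$ has finite orthogonal group.

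\emph{Weight $-1$.} The forms $\delta y_k$ determine $\delta$, and $vu_k\delta y_k\in L$. So $\delta y_k\in\bc\xi_k$, which gives three parameters.

\emph{Weight $-2$.} We count the linear syzygies of $L$ by their degrees in $(\xi,u,v)$. There are plainly none in degrees $(1,1,2)$, $(1,2,1)$, $(2,0,2)$, $(2,2,0)$ and $(4,0,0)$. There are none in degree $(3,0,1)$, since the three vanishing coefficients show that $R$ does not divide $C$. In degree $(3,1,0)$, the coefficients of $\xi_1^2\xi_3$ and $\xi_2^2\xi_1$ show that the multiplier of $C$ is proportional to both $u_1$ and $u_2$. So it is zero, and then the syzygy is zero. In the remaining degree $(2,1,1)$, the nine products $vu_k\xi_k\xi_i$ are independent. So a syzygy is determined by the multipliers of $vR$ and $\Lambda$, which have four parameters.

The total is at most $3+3+4=10$.
\end{proof}

\begin{theorem}\label{per}
For any $n\geq4$, the variety $\cz=\overline{\GL(S_1)\cdot\perm}$ has at least four branches, and for $n\geq5$ at least eight, along a divisor whose general point is concise.
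\end{theorem}

\begin{proof}
Propositions~\ref{five} and~\ref{four} give an irreducible closed subset of codimension at most one. For $n\geq5$, diagonalize the pencil $q_x$. Then $F$ is fixed by all sign changes of the four $y$-variables. For $n=4$, the form $F_t$ is fixed by all sign changes of the three $y$-variables. In both cases the $(-1)$-eigenspaces have dimension less than $n$, so Lemma~\ref{inv} and Proposition~\ref{crit} apply.

The two proofs also show that the isotropy of a general member has dimension less than $n^2$. A form in $n^2$ variables which is not concise has isotropy of dimension at least $n^2$.
\end{proof}

\section{A singular divisor in the orbit closure of $\fp$}

\begin{theorem}\label{pad}
For any $m>n\geq4$, the variety $\cy=\overline{G\cdot\fp}$ has at least four branches, and for $n\geq5$ at least eight, along a divisor in its boundary. In particular, it is singular in codimension one.
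\end{theorem}

\begin{proof}
Let $\cz'$ be the closure of $G\cdot\perm$ in $S^n(E^*)$. It is the image of the homogeneous bundle with fibre $\cz$ over the Grassmannian of $n^2$-dimensional subspaces of $E^*$. This map is an isomorphism over the open set of forms with exactly $n^2$ essential variables, since the subspace is then the span of the derivatives of order $n-1$. By Theorem~\ref{per}, $\cz'$ has a divisor with the stated number of branches. Hence so does $\bp(E^*)\times\bp(\cz')$.

Consider the surjective morphism of projective varieties
\[
\bp(E^*)\times\bp(\cz')\to\bp(\cy),\qquad([\lambda],[h])\mapsto[\lambda^{m-n}h];
\]
compare the similar map in [Ku]. It is finite, since a nonzero form has finitely many linear factors. It is birational, since $\perm$ has no linear factor. So its source and target have the same normalization. The image of our divisor is therefore a divisor with at least as many branches. The cone over it lies in the boundary, because the orbit is smooth.
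\end{proof}

\begin{thebibliography}{LMR}

\bibitem[AF]{AF} P. Aluffi and C. Faber, Linear orbits of $d$-tuples of points in $\bp^1$, \emph{J. Reine Angew. Math.} 445 (1993), 205--220.

\bibitem[BI]{BI} P. B\"urgisser and C. Ikenmeyer, Fundamental invariants of orbit closures, \emph{J. Algebra} 477 (2017), 390--434.

\bibitem[BL]{BL} P. B\"urgisser, J. M. Landsberg, L. Manivel and J. Weyman, An overview of mathematical issues arising in the geometric complexity theory approach to $\mathrm{VP}\neq\mathrm{VNP}$, \emph{SIAM J. Comput.} 40 (2011), 1179--1209.

\bibitem[D]{D} J. Draisma, Small maximal spaces of non-invertible matrices, \emph{Bull. London Math. Soc.} 38 (2006), 764--776.

\bibitem[Fr]{Fr} G. Frobenius, \"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen, \emph{Sitzungsber. Preuss. Akad. Wiss. Berlin} (1897), 994--1015.

\bibitem[HL]{HL} J. H\"uttenhain and P. Lairez, The boundary of the orbit of the 3-by-3 determinant polynomial, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 931--935.

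\bibitem[Ku]{Ku} S. Kumar, Geometry of orbits of permanents and determinants, \emph{Comment. Math. Helv.} 88 (2013), 759--788. The ranges quoted above are those of the 2010 preprint, arXiv:1007.1695.

\bibitem[LMR]{LMR} J. M. Landsberg, L. Manivel and N. Ressayre, Hypersurfaces with degenerate duals and the Geometric Complexity Theory Program, \emph{Comment. Math. Helv.} 88 (2013), 469--484.

\bibitem[MM]{MM} M. Marcus and F. C. May, The permanent function, \emph{Canad. J. Math.} 14 (1962), 177--189.

\bibitem[MS]{MS} K. Mulmuley and M. Sohoni, Geometric complexity theory I, II, \emph{SIAM J. Comput.} 31 (2001), 496--526, and 38 (2008), 1175--1206.

\bibitem[Sh]{Sh} K. Sheshadri, Determinant boundaries and gaps in determinantal complexity, arXiv:2611.03554 (2026).

\end{thebibliography}

\end{document}
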